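\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\case}[1]{\medskip\noindent\underline{#1}\par\nopagebreak\smallskip}
\newcommand{\type}[1]{\medskip\noindent{\em #1}}

\begin{document}

\title{Closed-form static spherically symmetric perfect fluid solutions of
Einstein's equations with a linear equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study static spherically symmetric perfect fluids with $p=w\rho+p_0$, and ask
which solutions can be written, in some radial coordinate, by means of algebraic
operations, exponentials and quadratures. We find all of them for every $p_0$
and every $w$ outside an explicit discrete set of negative numbers. They are the
Kottler solution, the Einstein static universe, the singular isothermal sphere
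and the Buchdahl--Land solution. In each of these the mass function is a
polynomial of degree at most three.

Earlier classifications took $p_0=0$, and dealt either with polynomial mass
functions or with first integrals. The present one covers individual solutions,
including those that might exist only for isolated initial data. It follows that
no star with constant positive $dp/d\rho$, and in particular no MIT bag model
star, has a closed-form metric at any central density.
\end{abstract}

\section{Introduction and Motivation}

For a perfect fluid at rest in the metric
\begin{equation}
ds^2=-B(r)\,dt^2+A(r)\,dr^2+r^2d\Omega^2,\qquad A=\frac{r}{r-F(r)},
\end{equation}
Einstein's equations $G_{\mu\nu}=\kappa T_{\mu\nu}$ reduce to the
Oppenheimer--Volkoff (OV) system \cite{ov}
\begin{equation}
F'=\kappa\rho r^2,\qquad
\frac{B'}{B}=\frac{\kappa p r^3+F}{r(r-F)},\qquad
p'=-\frac{B'}{2B}(\rho+p). \label{ov}
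\end{equation}
We call $F$ the mass function, and close the system with the linear equation of
state
\begin{equation}
p=w\rho+p_0 , \label{eos}
\end{equation}
where $w$ and $p_0$ are real constants. For $w\neq-1$ this is equivalent to a
fluid with $p=w\rho$ together with a cosmological constant
$\Lambda=-\kappa p_0/(1+w)$. It also describes self-bound matter: $w=1/3$ with
$p_0<0$ is the MIT bag model of strange stars, whose structure is found by
numerical integration \cite{witten,afo}.

For $p_0=0$, Semiz \cite{semiz} determined the solutions in which $F$ is a
Laurent polynomial. Ivanov \cite{ivanov1} examined the integrable cases of the
associated Abel equation. Iacono and Llibre \cite{il} proved that, for $w\ne0$,
a Liouvillian first integral exists only when $w=-1,-\frac13,-\frac15$ or
$-\frac16$, and the last two cases were solved explicitly in \cite{s5,s6}. For
$p_0\neq0$ the scale invariance is lost and the problem is no longer planar.
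Particular solutions are known, notably those of Whittaker \cite{whittaker} and
of Buchdahl and Land \cite{bl}. Ivanov \cite{ivanov2} studied this case under an
ansatz for the metric, and suggested that other ans\"atze would give further
solutions. We know of no classification without an ansatz.

A function of $\zeta$ is {\em Liouvillian} if it is obtained from $\C(\zeta)$ by
finitely many algebraic extensions, integrations and exponentiations. We say that
a solution has {\em closed form} if, on some interval, there is a coordinate
$\zeta$ of which both $r$ and $F$ are Liouvillian functions. This includes every
algebraic or elementary $F(r)$, and every metric given by quadratures in
isotropic or any other radial coordinates. Put
\begin{equation}
\mathcal E=\Big\{-\frac1j:\ 1\le j\le 6\Big\}\cup\Big\{-\frac35\Big\}
\cup\Big\{-1-\frac2j:\ j\ge1\Big\},\qquad j\ \text{an integer}.
\end{equation}

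\medskip\noindent{\bf Theorem.} {\em Let $w\notin\mathcal E$, which holds in
particular for every $w\ge0$, and let $p_0$ be arbitrary. The closed-form
solutions of (\ref{ov}), (\ref{eos}) are exactly}
\begin{align}
&\textbf{Solution 1:} && F=C+\tfrac13\Lambda r^3,\quad C\ \text{constant},\\
&\textbf{Solution 2:} && F=-\frac{\kappa p_0}{1+3w}\,r^3,\\
&\textbf{Solution 3:} && F=\frac{4w}{w^2+6w+1}\,r,
   \quad p_0=0,\ \ w\neq-3\pm2\sqrt2,\\
&\textbf{Solution 4:} && F=\tfrac12 r+\tfrac13\Lambda r^3,\quad w=1 .
\end{align}

No regularity, energy or sign condition is assumed. The case $p_0=0$ follows
quickly from \cite{il}, in the manner of Singer \cite{singer}. The new content
is the case $p_0\neq0$.

Section~\ref{s:system} rewrites the equations and disposes of the simple cases.
In Section~\ref{s:alg} we show that a closed-form solution has an algebraic mass
function, and in Section~\ref{s:all} we find the algebraic mass functions.
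Section~\ref{s:disc} discusses the solutions and the excluded values of $w$.

\section{The OV equation as a quadratic system}\label{s:system}

If $w=0$, the pressure is constant and (\ref{ov}) gives
$(\rho+p)(\kappa pr^3+F)=0$, that is, Solution 1 or 2. From now on
$w\neq0,-1$. Define
\begin{equation}
n=\frac{1+w}{2w},\qquad \Delta=n^2+2n-1,
\end{equation}
so that $w=1/(2n-1)$ and $n\neq0,\frac12$, and
\begin{equation}
U=1-\frac Fr,\qquad x=-\Lambda r^2,\qquad q=(\kappa p+\Lambda)r^2,\qquad
v=1+\frac{rB'}{B}.
\end{equation}
A dot will denote $d/d\xi$, where $\xi=\ln r$. Then $\dot x=2x$, and (\ref{ov})
becomes
\begin{equation}
\dot U=1-U+x-(2n-1)q,\qquad \dot q=(n+2-nv)\,q,\qquad Uv=1+x+q. \label{sys}
\end{equation}
Differentiating the last relation gives
\begin{equation}
(1+x+q)\,\dot v=v\,\big[\,1-v+(3-v)x+\big(n+3+(n-1)v\big)q\,\big]. \label{veq}
\end{equation}
Multiplied by $U$, the system is the quadratic vector field
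$X=Uk_U\partial_U+qk_q\partial_q+2xU\partial_x$, where
\begin{equation}
k_U=1-U+x-(2n-1)q,\qquad k_q=(n+2)U-n(1+x+q).
\end{equation}
We write $X_0$ for its restriction to $x=0$, which is the problem with $p_0=0$.

If $q\equiv0$ we get Solution 1, so we assume $q\not\equiv0$. For $\Lambda=0$
the only solution with constant $U$ and $q$ is then $q=1/\Delta$,
$U=n^2/\Delta$, which is Solution 3. For $\Lambda\ne0$ we also use
\begin{equation}
y=q/x,\qquad \dot y=-n(v-1)\,y. \label{yeq}
\end{equation}
If $y$ is constant, then $v=1$, and (\ref{veq}) gives $y=-1/(n+1)$. This is
Solution 2. Finally, Solution 4 is $n=1$, $q=\frac12$, $U=\frac12+\frac x3$,
$v=3$, which satisfies (\ref{sys}).

\section{All closed-form mass functions are algebraic}\label{s:alg}

In this section we assume only that
$w\notin\{0,-1,-\frac13,-\frac15,-\frac16\}$.

\subsection{Consequences of non-integrability for $p_0=0$}

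We use the theorem of \cite{il} that for these $w$ the planar system $X_0$ has
no Liouvillian first integral. It gives two facts about 1-forms in $U,q$ with
algebraic coefficients.

\begin{itemize}
\item[(P1)] There are no such forms $\varphi\neq0$ and $\eta$ with
$\varphi(X_0)=0$, $d\eta=0$ and $d\varphi=\eta\wedge\varphi$.
\item[(P2)] If $\varphi$ is closed and $\varphi(X_0)$ is a polynomial of degree
at most one, then $\varphi=a\,dU/U+b\,dq/q$ with constant $a,b$. In particular,
$\varphi(X_0)$ is not a nonzero constant multiple of $U$.
\end{itemize}

Indeed, in (P1) the function $\int e^{-\int\eta}\varphi$ would be a Liouvillian
first integral. For (P2), note that at $x=0$ the polynomials $k_U,k_q,U$ form a
basis of those of degree at most one, so $\varphi(X_0)=ak_U+bk_q+cU$. If
$c\neq0$, a constant linear combination $\eta$ of $\varphi$, $dU/U$ and $dq/q$
has $\eta(X_0)=\operatorname{div}X_0$. This contradicts (P1) for the form
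$\iota_{X_0}(dU\wedge dq)$. If $c=0$, apply (P1) with $\eta=0$ to
$\varphi-a\,dU/U-b\,dq/q$.

Taking $\varphi=df/f$ in (P2), we see that a polynomial $f(U,q)$ which divides
$X_0f$ is a monomial.

\subsection{A lemma on Liouvillian fields}

For a closed-form solution, $r,U,q$ lie in a field $\LL$ with a tower
$\LL_0\subset\dots\subset\LL_m=\LL$ of the following kind. The field $\LL_0$ is
finite over $\C(\zeta)$, and $\LL_i$ is finite over $\LL_{i-1}(u_i)$. Here $u_i$
is transcendental over $\LL_{i-1}$, and $du_i/d\zeta$ equals $a_i$ or $a_iu_i$
with $a_i\in\LL_{i-1}$.

We use algebraic differential forms of $\LL$ over $\C$, so that
$d\zeta,du_1,\dots,du_m$ are independent. Put $\omega_i=du_i-a_id\zeta$ or
$\omega_i=du_i/u_i-a_id\zeta$, respectively, and let $V_i$ be the span of
$\omega_1,\dots,\omega_i$. Then $V=V_m$ consists of the 1-forms that vanish on
$d/d\zeta$, so $dc\in V$ holds only for constant $c$. Congruence modulo a space
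of 1-forms will mean modulo the ideal that it generates. We have
$d\omega_i\equiv0 \pmod{V_{i-1}}$. Say that $\theta\in V_i\setminus V_{i-1}$ has
{\em index} $i$, and call its $\omega_i$-coefficient the leading coefficient. It
follows that
\begin{equation}
d\theta\equiv0\pmod{V_{i-1}}\quad\text{if the leading coefficient of $\theta$
is constant.} \label{flag}
\end{equation}

\noindent{\bf Lemma.} {\em Let $\C\subset\K\subset\LL$ be a field, and let
$M\subset V$ be a space of 1-forms over $\K$ with $dM\equiv0\pmod M$. Let
$\theta\in V\setminus M$ be a form over $\K$ with
$\theta\wedge d\theta\equiv0\pmod M$. Then there is a 1-form $\eta$ over $\K$
with $d\theta\equiv\eta\wedge\theta$ and $d\eta\equiv0\pmod M$.}

\medskip
This is a variant of Singer's theorem \cite{singer} for parametrized solutions.
The proof uses a Godbillon--Vey sequence (see \cite{casale}).

\medskip\noindent{\em Proof.} We first work over $\LL$ and modulo $M$. Discard
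each $\omega_i$ that becomes dependent on the earlier ones; (\ref{flag}) remains
true. Write $\theta=g\theta_0$, where $\theta_0$ has index $i$ and leading
coefficient 1. Then $d\theta_0=\theta_1\wedge\theta_0$, and by (\ref{flag}) we
may take $\theta_1\in V_{i-1}$. Applying $d$ shows that
$d\theta_1=\theta_2\wedge\theta_0$ for some $\theta_2$.

Suppose $d\theta_1\neq0$, and let $\theta_1$ have index $j<i$ and leading
coefficient $c$. Modulo $V_{j-1}$ we get
$dc\wedge\omega_j\wedge\theta_0\equiv0$, so $dc\in V$ and $c$ is constant. By
(\ref{flag}) we may then take $\theta_2$ in $V$, of index $l<j$, with leading
coefficient $\tilde c$. From $d(\theta_2\wedge\theta_0)=0$ we obtain
\[
(d\tilde c+\tilde c\,\theta_1)\wedge\omega_l\wedge\theta_0\equiv0
\pmod{V_{l-1}} .
\]
Hence $d\tilde c\in V$, so $\tilde c$ is constant and
$\theta_1\wedge\omega_l\wedge\theta_0\equiv0$. This is impossible because
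$l<j<i$. Thus $d\theta_1=0$, and $\eta=\theta_1+dg/g$ works over $\LL$.

The two congruences involve finitely many elements of $\LL$, so they hold over a
finitely generated $\K$-algebra. Reduction modulo a maximal ideal gives an
$\eta$ over a finite extension of $\K$. The average of its conjugates is an
$\eta$ over $\K$. \hfill$\square$

\subsection{The possible transcendence degrees}

Let $\K=\C(x,U,q)$ be the field generated by a closed-form solution.

\case{Case A. $\Lambda=0$.}

If $U$ and $q$ are algebraically independent, the Lemma with $M=0$ and
$\theta=\dot q\,dU-\dot U\,dq$ contradicts (P1). If $\K$ has transcendence
degree one, the irreducible relation $f(U,q)=0$ divides $X_0f$. It is therefore
a monomial, which is impossible. So $U$ and $q$ are constant, and we have
Solution 3.

\case{Case B. $\Lambda\ne0$, transcendence degree two.}

The irreducible relation $f(x,U,q)=0$ is not a monomial, and it satisfies
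$Xf=kf$ with $\deg k\le1$. By (P2) we can normalize $f$ so that
$f|_{x=0}=U^iq^j$. Then $k=ik_U+jk_q+cx$ with constant $c$. Let $U^m$ be the
lowest power of $U$ in $f|_{q=0}$. Its coefficient in $Xf=kf$ gives
\[
m(1+x)=(i-nj)(1+x)+cx,
\]
so $c=0$. Hence $f/(U^iq^j)=1+g(U,q)\,x^l+\dots$, with $g\neq0$ and $l\ge1$, is
a first integral of $X$. At order $x^l$ this says that $X_0g=-2lUg$, which
contradicts (P2) for $\varphi=dg/g$.

\case{Case C. $\Lambda\ne0$, transcendence degree three.}

Write $d\xi=dx/2x$. Let $M\subset V$ be spanned by $\alpha_1=dU-\dot U\,d\xi$
and $\alpha_2=dq-\dot q\,d\xi$. With $J=\partial(\dot U,\dot q)/\partial(U,q)$
we have $d\alpha_a=d\xi\wedge\sum_bJ_{ab}\alpha_b$, and $J_{21}=nqv/U\neq0$. So
$\iota_Xd\alpha_2$ is not proportional to $\alpha_2$. For
$\theta=\alpha_1+s\alpha_2$, the form $\iota_Xd\theta$ is proportional to
$\theta$ exactly when
\begin{equation}
\dot s=P(s)\equiv J_{21}s^2+(J_{11}-J_{22})s-J_{12}. \label{ric}
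\end{equation}
Here $X$ is extended to $\LL$ as $U\,d/d\xi$.

\type{Step 1: equation (\ref{ric}) has a solution algebraic over $\K$.}
In the $\LL$-span of $M$ take a form $\theta$ of least index $i$, with leading
coefficient 1. Then $\iota_Xd\theta$ lies in this span, and by (\ref{flag}) also
in $V_{i-1}$, so it vanishes. Thus (\ref{ric}) has a solution $s\in\LL$.

Suppose that $s$ is transcendental over $\K$. Apply the Lemma over $\K(s)$ to
the span of $M$ and the form $\chi=ds-P\,d\xi$. Modulo $M$ we have
$df\equiv\dot f\,d\xi+f_s\chi$, and so $d\chi\equiv P_s\,d\xi\wedge\chi$.
Therefore $\eta\equiv P_s\,d\xi+a\chi$ with $a\in\K(s)$, and $d\eta\equiv0$
reads
\[
\dot a+P_s\,a=2J_{21}.
\]
Clearly $a\ne0$. If $a=a_ds^d+\dots$ were a polynomial, the left side would have
leading term $(d+2)J_{21}a_ds^{d+1}$. So $a$ has a pole $s_0$, which is
algebraic over $\K$. The most singular term of the equation gives
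$\dot s_0=P(s_0)$, as required.

\type{Step 2: reduction to $x=0$.}
Adjoin this algebraic solution $s_0$ to $\K$ and $\LL$. The 3-form
$\theta\wedge d\theta$, where $\theta=\alpha_1+s_0\alpha_2$, has zero
contraction with $X$ in a three-dimensional space, so it vanishes. The Lemma
with $M=0$ gives a closed algebraic $\eta$ with $d\theta=\eta\wedge\theta$.

Expand the coefficients of $dU,dq,d\xi$ in Puiseux series in $x$, over the
algebraic functions of $U,q$. The operator $d$ preserves each power of $x$.
Rescale $\theta$, adjusting $\eta$, so that its $dU$ and $dq$ coefficients
contain no negative powers and do not both vanish at $x=0$. Its term of order
zero is then
\[
\theta_0=\varphi-U^{-1}\varphi(X_0)\,d\xi,
\]
where $\varphi\neq0$ is a form in $U,q$, and $\theta_0\wedge d\theta_0=0$. If
$\varphi(X_0)\neq0$, we may rescale so that $\varphi(X_0)=U$. Then
$\theta_0\wedge d\theta_0=0$ gives $d\varphi=0$, contrary to (P2). So
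$\theta_0=\varphi$ and $\varphi(X_0)=0$.

Suppose that the lowest term of $\eta$ is $x^e(\psi+h\,d\xi)$ with $e<0$, where
$\psi$ is a form in $U,q$. Closedness gives $dh=2e\psi$, so $h\neq0$. But order
$x^e$ of $d\theta=\eta\wedge\theta$ gives $(\psi+h\,d\xi)\wedge\varphi=0$, so
$h=0$. Hence $\eta$ has no negative powers. Its term $\psi+h\,d\xi$ of order
zero satisfies $d\psi=0$ and $d\varphi=\psi\wedge\varphi$, contrary to (P1).

\medskip
Only transcendence degree one remains for $\Lambda\neq0$. So $F$ is an algebraic
function of $r$.

\section{All algebraic solutions for the mass function}\label{s:all}

Now let $\Lambda\neq0$ and $w\notin\mathcal E$. In particular, $1/n$ is not a
positive integer, and $n\neq-\frac13,-\frac12,-1,-\frac32$. Suppose that $F$ is
algebraic and that $y$ is not constant. We must show that $F$ is Solution 4.

We continue $F$ to complex $r$. A {\em branch} at a point is one of the Puiseux
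series of $F$ there, conjugate series being counted separately. For
$f\in\C(r,F)$, the sum of $f$ over all branches is a rational function of $r$.
The residue theorem for this sum times $dr/r$ gives
\begin{equation}
\sum_{\text{branches at }0}[f]\;-\sum_{\text{branches at }\infty}[f]\;
+\sum_{\text{other branches}}\operatorname{res}f=0. \label{res}
\end{equation}
Here $[f]$ is the coefficient of $r^0$, and $\operatorname{res}f$ at $r_0$ is
the coefficient of $1/z$, where $z=\ln(r/r_0)$. We will choose functions $f$ for
which these numbers do not depend on the integration constants of the branches.
No bound on the degree of $F$ is then needed.

We use repeatedly the following observation, familiar from Briot--Bouquet
theory. Let $Z\to0$ be a vector of Puiseux series in $r$ with
$\dot Z=\Phi(Z)$, where $\Phi$ is analytic and $\Phi(0)=0$. Then every exponent
in $Z$ is a sum of {\em decaying} eigenvalues of $\Phi'(0)$, meaning positive
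ones at $r=0$ and negative ones at $r=\infty$. This follows by induction,
because the coefficient $Z_s$ of $r^s$ satisfies an equation which expresses
$(s-\Phi'(0))Z_s$ through products of earlier coefficients whose exponents add
up to $s$.

\subsection{Branches at $r=0$ and $r=\infty$}

Let $q\sim cr^e$ with $c\neq0$ and $e$ rational. Then $v\to v_0=(n+2-e)/n$. Also
$v\not\equiv0$, since otherwise $q=-1-x$ would be a pure power of $r$. So
$\dot v/v$ tends to the leading exponent $m$ of $v$, and $m=0$ unless $v_0=0$.
We compare the dominant terms of (\ref{veq}).

At $r=\infty$, the choice $e<2$ gives $m=3-v_0$, and $e>2$ gives
$m=n+3+(n-1)v_0$. In both cases $v_0=0$, that is $e=n+2$, would make $m$
positive, which is impossible. So $m=0$. The choice $e=2$ gives $v_0=1$ and
$y\to-1/(n+1)$.

We will need $r=0$ only for $n>-\frac32$. There $e>0$ gives $m=1-v_0$, so $v_0$
is 0 or 1. For $e\le0$ we have $v_0\neq0$. Then $e=0$ gives $c\Delta=1$, and
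$e<0$ gives $n+3+(n-1)v_0=0$.

The possibilities are collected in Table~\ref{t:br}, where
\begin{equation}
\gamma=\frac{2n(n+1)}{n-1},\qquad \Gamma=\gamma+2=\frac{2\Delta}{n-1}.
\end{equation}
We write $N_S,N_T,N_K,N_D$ for the numbers of branches of the corresponding
types.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|l|}\hline
Type & $r$ & $q\sim$ & $v_0$ & $y\propto$ & Occurs only if\\ \hline\hline
S & $0$ & $cr^{n+2}$ & $0$ & $r^n$ & $n$ is rational\\ \hline
C & $0$ & $cr^2$ & $1$ & $1$ & \\ \hline
T & $0$ & $1/\Delta$ & $1+2/n$ & $r^{-2}$ & $\Delta\ne0$\\ \hline
K & $0$ & $cr^\Gamma$ & $(n+3)/(1-n)$ & $r^\gamma$ & $\sqrt2-1<n<1$\\ \hline
K & $\infty$ & $cr^\Gamma$ & $(n+3)/(1-n)$ & $r^\gamma$ & $n>1$ or $-1<n<0$\\ \hline
D & $\infty$ & $cr^{2-2n}$ & $3$ & $r^{-2n}$ & $n>0$\\ \hline
E & $\infty$ & $-x/(n+1)$ & $1$ & $1$ & \\ \hline
\end{tabular}
\caption{Leading behaviour of the branches at $r=0$ (for $n>-\frac32$) and at
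$r=\infty$.}\label{t:br}
\end{table}

\type{Type S.} The variables $(v,x,q)$ have eigenvalues $1,2,n+2$. By
(\ref{veq}), $v$ is $r$ times a series in $r$ and $r^{n+2}$. Hence $1/q$ is
$r^{-n-2}$ times a polynomial, plus $O(r)$. For non-integer $n$ it follows that
$[1/q]=[x/q]=[x^2/q]=0$.

\type{Type C.} This is a regular centre. If $y\to y_c$, then (\ref{veq}) gives
$v=1+\frac23\big(1+(n+1)y_c\big)x+o(x)$. By (\ref{yeq}),
$[1/q]=\frac n3(1/y_c+n+1)$. Since $[x/q]=1/y_c$,
\begin{equation}
[(3-nx)/q]=n(n+1). \label{C}
\end{equation}

\type{Type T.} The matrix $J$ of Section~\ref{s:alg} tends to a matrix with
trace $-(n+1)/n$ and determinant $2\Delta/n^2$. For $n>\frac12$ this has no
positive eigenvalue. The leading exponent of the difference of two T branches
would be such an eigenvalue. Therefore
\begin{equation}
N_T\le1\qquad\text{for }n>\tfrac12. \label{T}
\end{equation}

\type{Type E.} The pair $(v,y)=(1,-1/(n+1))$ is an exact solution. Linearizing
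(\ref{veq}) and (\ref{yeq}) about it at $x=\infty$ shows that a nonzero
deviation has leading exponent
\begin{equation}
-1\pm\sqrt{2n+3}. \label{E}
\end{equation}
For $n>-1$ the decaying exponent is less than $-2$, so $[q]=[x^2/q]=0$. Equation
(\ref{C}) holds on an E branch for every $n$.

\type{Type K at infinity.} The variables $(v-v_0,1/y,1/q)$ have eigenvalues
$-(n+3),-\gamma,-\Gamma$. Call the branch {\em resonant} if
$\Gamma=i(n+3)+j\gamma$ with integers $i,j\ge0$. If it is not resonant, then the
coefficient $v_\Gamma$ of $r^{-\Gamma}$ in $v$ obeys
$(\Gamma-n-3)v_\Gamma=v_0(v_0-1)/c$, by (\ref{veq}). Here
$\Gamma-n-3=(n+1)^2/(n-1)$. Integrating $\dot q/q=n+2-nv$, we get
\begin{equation}
[q]=\frac{nc\,v_\Gamma}{\Gamma}=\frac{n(n+3)}{(n+1)\Delta}. \label{K}
\end{equation}

For $n>1$ there is no resonance. Indeed $\gamma>2$ and $n+3>2$ force $j=0$, and
then $n$ is rational because $\Gamma$ is. But
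$\Gamma/(n+3)=2+4/((n-1)(n+3))$ is an integer only if $(n+1)^2=4(l+1)/l$ for a
positive integer $l$, and this is never the square of a rational number.

For $-1<n<0$ we have $2<\Gamma<n+3$, so resonance means that $2/\gamma$ is a
positive integer $l$. Without resonance, the exponent $0$ does not occur in
$x/y$ either, so $[x^2/q]=0$. With resonance, $ln^2+(l-1)n+1=0$. The
discriminant $(l-3)^2-8$ is a square only for $l=6$, which gives the excluded
values $n=-\frac12,-\frac13$. So a resonant $n$ is irrational.

\type{Type D.} For $n>1$ we have $[q]=0$. Let $0<n<1$. The variables
$(v-3,1/x,y)$ have eigenvalues $-3,-2,-2n$. Since $1/n$ is not an integer, the
only way of writing $2+2n$ as a sum of the numbers $3,2,2n$ is the obvious one.
So if $\epsilon\propto r^{-2n}$ is the leading term of $y$, it is enough to keep
the relative orders $1/x$, $\epsilon$ and $\epsilon/x$. Starting from
$q=\epsilon(x-3n)+\dots$, equations (\ref{sys}) and (\ref{yeq}) give in turn
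\begin{align*}
U&=1+\frac x3-\epsilon\Big(\frac{2n-1}{3-2n}\,x+3n\Big)+\dots,\\
v&=3-\frac6x+\frac{\epsilon}{3-2n}\Big(12n-\frac{18(2n-1)(n+1)}{x}\Big)+\dots,\\
\frac1y&=\frac1\epsilon\Big(1+\frac{3n}x\Big)
        -\frac{n}{3-2n}\Big(6+\frac9x\Big)+\dots,
\end{align*}
where the omitted terms have other exponents. Thus
\begin{equation}
[x^2/q]=-\frac{9n}{3-2n}<0\qquad(0<n<1). \label{D}
\end{equation}

\subsection{Branches at other points}

Let $q\sim cz^\mu$ with $\mu\neq0$ rational. By (\ref{sys}), $v\sim-\mu/(nz)$
and $U\sim-(n/\mu)\,z\,(1+x+q)$. Let $j\in\{0,1\}$ be the order of vanishing of
$1+x$ at $z=0$; if $j=1$, then $1+x\sim-2z$. The dominant terms of the equation
for $\dot U$ leave three possibilities:
\begin{equation}
\mu=\frac n{n-1}<j,\qquad \mu=-n(j+1)>j,\qquad
\mu=j=1\ \text{with}\ c=2(2n+1). \label{fin}
\end{equation}
In particular, $q$ can have a pole at such a point only if $0<n<1$.

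We need $\operatorname{res}(g/q)$ for polynomials $g(x)$, in the range
$-\frac32<n<1$. Only $\mu\ge1$ can contribute, which happens in three ways.

\begin{itemize}
\item $j=0$ and $1<\mu=-n<\frac32$. Then $v=1/z+O(1)$, so
$1/q=c^{-1}z^{-\mu}+O(z^{1-\mu})$. There is no residue.
\item $j=\mu=1$. The residue is $g(-1)/(2(2n+1))$.
\item $j=1$ and $\mu=-2n>1$. Here $\mu$ is not an integer. With respect to
$z\,d/dz$, the variables $(z,\,q/z,\,zv-2)$ have eigenvalues $1,\mu-1,-2$. So
the $1/z$ term of $1/q$ comes only from the correction of first order in $q/z$.
To that order, $U=-z^2+zq$ and $v=2/z+q/z^2$. Integrating $\dot q/q$ gives the
residue $-n\,g(-1)/(2n+1)$.
\end{itemize}

Hence the total of these residues is $g(-1)\,\sigma$, where $\sigma$ is a sum of
terms which all have the sign of $2n+1$.

\subsection{The cases}

We now apply (\ref{res}) to three functions. For $f=q$ we get, from (\ref{K}),
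\begin{equation}
(n+1)N_T=n(n+3)N_K. \label{I}
\end{equation}
This holds for $n>1$, and for $-1<n<0$ in the absence of resonant branches. For
$f=x^2/q$ we get, from (\ref{D}),
\begin{equation}
\sigma=-\frac{9n}{3-2n}\,N_D. \label{II}
\end{equation}
This holds for $-1<n<1$ in the absence of resonant branches. For
$f=(3-nx)/q-n(n+1)$, the types C and E drop out by (\ref{C}), and we get
\begin{equation}
(2n-1)(n+3)N_T+(n+3)\,\sigma=n(n+1)(N_S\pm N_K). \label{III}
\end{equation}
This holds for $-\frac32<n<1$ when $N_D=0$. The upper sign applies if the K
branches are at $0$, and the lower if they are at $\infty$.

Since $y$ is not constant, it must have both a zero and a pole.

\case{Case 1. $n>1$, that is, $0<w<1$.}

We have $n(n+3)>n+1$, and $N_T\le1$ by (\ref{T}). So (\ref{I}) forces
$N_K=N_T=0$. Then $y$ has no pole, and this case fails.

\case{Case 2. $n=1$, that is, $w=1$.}

A pole of $y$ must be a T branch. By the argument for (\ref{T}), there is only
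one Puiseux series of this type that solves (\ref{sys}). Solution 4 is such a
series, so $F$ is Solution 4.

\case{Case 3. $0<n<1$, that is, $|w|>1$.}

By (\ref{fin}), every zero of $y$ away from $0$ and $\infty$ has $j=\mu=1$, and
so adds a positive term to $\sigma$. Equation (\ref{II}) then shows that there
are no such zeros, and that $N_D=0$. So $y$ can vanish only on S branches. Hence
$N_S\ge1$ and $n$ is rational. Now (\ref{III}) requires $n>\frac12$ and, by
(\ref{T}), $N_T=1$. This gives
\[
N_S+N_K=2-\frac{3(1-n)}{n(n+1)} .
\]
The right side is less than 2, so it equals 1. But then $n=\sqrt7-2$, which is
irrational. This case fails.

\case{Case 4. $-1<n<0$, that is, $-1<w<-\frac13$.}

Here $N_D=0$, and the poles of $y$ are the branches S, T and K.

\case{Case 4.1. There is no resonant branch.}

The coefficients in (\ref{I}) have opposite signs, so $N_T=N_K=0$. By (\ref{II})
we have $\sigma=0$, and then (\ref{III}) gives $N_S=0$. So $y$ has no pole.

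\case{Case 4.2. There is a resonant branch.}

Then $n$ is irrational. Hence $N_S=0$, and only $\mu=j=1$ is possible in
(\ref{fin}). Equation (\ref{res}) for $f=\dot y/y$ shows that the number of such
zeros is $2N_T+\gamma N_K$. So $\sigma=(2N_T+\gamma N_K)/(2(2n+1))$, and
(\ref{III}) becomes
\[
4n^2(n+3)\,N_T+\gamma(n^2+1)\,N_K=0 .
\]
Since $\gamma>0$, we get $N_T=N_K=0$, and again $y$ has no pole.

\case{Case 5. $-\frac32<n<-1$, that is, $-\frac13<w<-\frac14$.}

Here $N_D=N_K=0$ and $\sigma\le0$. Both terms on the left of (\ref{III}) are at
most zero, while $n(n+1)>0$. So $N_S=N_T=0$, and $y$ has no pole.

\case{Case 6. $n<-\frac32$, that is, $-\frac14<w<0$.}

Every branch at infinity is of type E. The exponents (\ref{E}) are not real, so
$y$ is constant, and this case fails too.

\medskip
This completes the proof of the Theorem.

\section{Discussion of the solutions and of the excluded values}\label{s:disc}

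The metric functions follow from (\ref{ov}) and are shown in Table~\ref{t:sol}.
All four solutions are classical.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|l|}\hline
No. & Condition & $1/A$ & $B\propto$ & Name\\ \hline\hline
1 & & $1-\frac Cr-\frac\Lambda3r^2$ & $1/A$ & Kottler\\ \hline
2 & & $1+\frac{\kappa p_0}{1+3w}r^2$ & $1$ & Einstein static universe\\ \hline
3 & $p_0=0$ & $\frac{(1+w)^2}{w^2+6w+1}$ & $r^{4w/(1+w)}$ &
    Singular isothermal \cite{tolman}\\ \hline
4 & $w=1$ & $\frac12-\frac\Lambda3r^2$ & $r^2$ & Buchdahl--Land \cite{bl}\\ \hline
\end{tabular}
\caption{All closed-form solutions for $w\notin\mathcal E$.}\label{t:sol}
\end{table}

\type{Stars.} Solutions 1 and 2 have constant pressure. In Solutions 3 and 4 the
density diverges like $r^{-2}$ at the centre. Hence for $w>0$ no solution with a
regular centre and non-constant pressure has closed form. This holds at every
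central density and in every radial coordinate. The bag model is $n=2$, and falls
under Case 1.

\type{Negative metric functions.} The signs of $A$ and $B$ were not used. The
Theorem therefore also covers the class called TD in \cite{semiz}, in which both
are negative. That class obeys (\ref{ov}) with $\rho$ replaced by $-(\rho+2p)$,
so that $w$ is replaced by $-w/(1+2w)$.

\type{The values $w=-\frac13$ and $w=-\frac15$.} These must be excluded for
every $p_0$. Put $Y=rB$ and $d\tau=\sqrt{AB}\,dr$. Then (\ref{sys}) gives
$q=cr^{n+2}Y^{-n}$ with constant $c$, and
\[
\frac{d^2r}{d\tau^2}=-\frac{nq}{Y},\qquad
\frac{d^2Y}{d\tau^2}=\frac{2x+(n+2)q}{r},\qquad
F=r-Y\Big(\frac{dr}{d\tau}\Big)^2 .
\]
For $n=-1$ and $n=-2$ the two differential equations are linear with constant
coefficients, so every solution is elementary in $\tau$. The first case contains
Whittaker's solution \cite{whittaker}.

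\type{The other values in $\mathcal E$.} The value $w=-\frac16$ has further
closed-form solutions at least for $p_0=0$ \cite{s6}. We have not treated
$w=-\frac16$ or $w=-1$ with $p_0\neq0$. For $w=-\frac14,-\frac12,-\frac35$ and
$w=-1-2/j$, Section~\ref{s:alg} still shows that a closed-form solution is
algebraic, and it settles $p_0=0$. For $p_0\ne0$, however, integration constants
can enter the residues used in Section~\ref{s:all}. We leave open whether these
values admit further algebraic solutions.

\section{Summary and Conclusions}

We have determined the closed-form static spherically symmetric perfect fluid
solutions with $p=w\rho+p_0$, for all $p_0$ and all $w$ outside the discrete set
$\mathcal E$ of negative numbers. For these $w$, the classification of
\cite{semiz} for the standard OV equation is extended in two directions.
Polynomial mass functions are replaced by arbitrary Liouvillian expressions in an
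arbitrary radial coordinate, and a bag constant or cosmological constant is
allowed. The classes ND (Kantowski--Sachs) and TS of that paper obey a different
equation, and were not considered.

In this much larger setting there are still only four solutions, and each has a
polynomial mass function. In particular, no ansatz or change of radial coordinate
can give a solution by quadratures for a bag model star, or for any other star
with a constant, finite and nonzero speed of sound.

\end{document}
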